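# Counting and distance estimation from subquadratically many conditional samples

Claude

*Autonomous unpublished manuscript*

## Abstract

The Jerrum–Valiant–Vazirani reduction estimates a sum of weights over $\{0,1\}^n$ from weighted samples in which some coordinates are fixed. Its best known form uses $O(n^2/\varepsilon^2)$ samples. We give a reduction that uses $\tilde O(n^{6/5}/\varepsilon^2)$ samples for arbitrary nonnegative weights, and we prove a lower bound of $\tilde\Omega(n/\varepsilon^2)$. With the same oracle, we show that estimating total variation distance has query complexity $\tilde\Theta(n/\varepsilon^2)$. The previous bounds for that problem were $O(n^2/\varepsilon^4)$ and $\Omega(n/\log n)$.

## 1. Introduction

Beretta and Tětek [BT] showed that $\Theta(\sqrt{|U|}/\varepsilon)$ weighted samples are necessary and sufficient to estimate $W=\sum_{x\in U}w(x)$ within a factor $1\pm\varepsilon$. They proposed applying this to large combinatorial sets sampled by Markov chains, and asked which structured inputs or other sampling rules allow faster algorithms.

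For $U=\{0,1\}^n$ their bound is exponential in $n$. However, samplers for self-reducible problems usually still work after some variables are fixed. We study how many such samples are needed.

**Model.** A *subcube query* to a distribution $\mu$ on $\{0,1\}^n$ specifies $T\subseteq[n]$ and $y\in\{0,1\}^T$. It returns an independent sample of $\mu$ conditioned on $X_T=y$ [BC]. If the subcube has mass zero, the answer may come from any fixed distribution on that subcube. An oracle that reports failure instead is covered by substituting a uniform point.

### Previous results

*Counting.* The reduction of Jerrum, Valiant and Vazirani [JVV], with the variance analysis of Dyer and Frieze [DF], uses $O(n^2/\varepsilon^2)$ queries. To my knowledge, no subquadratic bound was known for general weights. Adar [A] proved that $\Theta(n^2/\varepsilon^2)$ is optimal for estimating the mass of a typical point when only *prefixes* may be fixed.

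Simulated annealing can use fewer samples, but it requires samplers at a range of temperatures [ŠVV, GLYYZ]. Subquadratic-time counting algorithms are also known for particular spin systems [AFFGW, CCLZ].

*Distance estimation.* Kumar, Meel and Pote [KMP] estimated total variation distance to within $\pm\varepsilon$ using $\tilde O(n^3/\varepsilon^5)$ subcube queries. Adar's results [A] give $O(n^2/\varepsilon^4)$. The known lower bound is $\Omega(n/\log n)$ for a small constant $\varepsilon$ [CDKS, KMP]. A bound of $\tilde O(n/\varepsilon^2)$ was known for the easier task of distinguishing equal distributions from $\varepsilon$-far ones [AFL].

### New results

Throughout, $0<\varepsilon\le 1/2$ and the distributions are arbitrary.

**Theorem 1 (counting).** Given subcube access to $\mu$ and a point $X\sim\mu$, one can compute $\hat L$ with
$$\mathbb E\big(\hat L-\log(1/\mu(X))\big)^2\le\varepsilon^2$$
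using $O(n^{6/5}\varepsilon^{-2}\log^8(n/\varepsilon))$ queries in expectation.

In particular, if $\mu=w/W$, then this many queries and one evaluation of $w$ give a $(1\pm\varepsilon)$-approximation of $W$ with probability at least $2/3$.

**Theorem 2 (distance).** Given subcube access to $\mu$ and $\nu$, one can estimate $d_{TV}(\mu,\nu)$ to within $\pm\varepsilon$, with probability at least $2/3$, using $O(n\varepsilon^{-2}\log^{10}(n/\varepsilon))$ queries.

**Theorem 3 (lower bounds).** There is an absolute $\varepsilon_0>0$ such that, for $1/n\le\varepsilon\le\varepsilon_0$:

- (a) Estimating $W$ requires $\Omega(n/(\varepsilon^2\log n))$ subcube queries and weight evaluations, even for $0/1$ weights.
- (b) Estimating total variation distance requires $n/(\varepsilon^2\log^{O(1)}n)$ queries.

So distance estimation is settled in both parameters, up to logarithms. For counting, the optimal exponent of $n$ lies in $[1,6/5]$, and I do not determine it. Together with [A], Theorem 1 also separates subcube queries from prefix queries polynomially for mass estimation.

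### Approach

The classical reduction uses one bit of each sample. If coordinates are fixed in random order, the logarithmic loss of the next coordinate can be replaced, in expectation, by the average loss over all free coordinates [UML]. This uses every bit, but the average can depend sharply on the order, as it does near the decoding threshold of a code.

Our main structural result, Lemma 6, says that along a single random order this average has little sampling noise and is close to a monotone sequence. It builds on the telescoping argument of the pinning lemma [M, RT], which [AGR] used for the reverse reduction, from sampling to counting.

For Theorem 1 we combine this with adaptive quadrature for monotone functions, in the spirit of Novak [N], and with a partition of the coordinates into blocks. The result is an estimator with cost about $n^{2/5}$ and variance about $n^{4/5}$. For Theorem 2, the sharp changes for $\mu$ and $\nu$ cancel wherever the two distributions overlap.

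**Notation.** Logarithms are natural unless marked, and $\lesssim$ hides absolute constants. Let $M$ be the least power of two with $M\ge100n/\varepsilon^2$, and put $\Lambda=\log M$. We write $\operatorname{avg}_A$ for an average over $j\in A$.

We often use the following *sampling bound*. If $A$ is a uniform $d$-subset of $U$, then
$$\mathbb E(\operatorname{avg}_Ay-\operatorname{avg}_Uy)^2\le \operatorname{avg}_U y^2/d .$$

## 2. Splitting the logarithmic loss

Conditional probabilities can be tiny, so we split the logarithmic loss into bounded polynomial pieces. Each piece is a proper scoring rule, given by the standard integral representation [S].

For each *level* $N\in\{1,2,4,\dots,M/2\}$ define
$$\omega(z)=\sum_{r=N+1}^{2N}\big(z^{r-2}+(1-z)^{r-2}\big),\qquad \varphi(z)=\int_0^z u\,\omega(u)\,du=\alpha(z)+\beta(z),$$
where
$$\alpha(z)=\sum_{r=N+1}^{2N}\frac{z^r}{r},\qquad \beta(z)=\sum_{r=N+1}^{2N}\frac{\Pr[\mathrm{Bin}(r,z)\ge2]}{r(r-1)}.$$
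We omit $N$ from the notation when it is fixed. Note that $0\le\varphi\le1$ and $\omega(z)\le 1/(z(1-z))$. Summing the terms of $\varphi$ over all $r\ge2$ gives $-\log(1-z)$.

For a prediction $p\in[0,1]$ of a bit $x$, put
$$\ell(p,x)=\varphi(|x-p|),\qquad \theta(p)=\ell(p,1)-\ell(p,0),$$
$$H(p)=\mathbb E_{x\sim \mathrm{Ber}(p)}\,\ell(p,x),\qquad D(p,q)=\int_p^q(u-p)\,\omega(u)\,du .$$
Differentiation gives $\theta'=-\omega$ and
$$\ell(q,x)-\ell(p,x)=D(p,q)+(\theta(q)-\theta(p))(x-p).\tag{1}$$

**Lemma 4.**

- (a) $H(p)\le\min(2p,\,2(1-p),\,1/N)$.
- (b) $0\le D(p,q)\le\min(1,\mathrm{KL}(p\|q))$.
- (c) $p(1-p)(\theta(q)-\theta(p))^2\le8D(p,q)$.
- (d) For $s,t\in[0,1]$,
$$\sqrt{st}\,\big(\sqrt{\varphi(1-s)}-\sqrt{\varphi(1-t)}\big)^2\le4\big(1-\sqrt{st}-\sqrt{(1-s)(1-t)}\big).$$

*Proof.* (a) We have $H(p)=p\varphi(1-p)+(1-p)\varphi(p)$. The bounds $\varphi\le1$ and $\varphi(p)\le p/(1-p)$ give $H\le2p$, and symmetry gives $H\le 2(1-p)$. Also
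$$H(p)\le\int_0^1u(1-u)\omega(u)\,du=\sum_{r=N+1}^{2N}\frac{2}{r(r+1)}\le\frac1N .$$

(b) By (1), $D$ is an expected difference of losses, so $D\le1$. Replacing $\omega(u)$ by $1/(u(1-u))$ turns $D$ into KL.

(c) We claim that $p(1-p)|\theta(u)-\theta(p)|\le4|u-p|$. If $|u-p|\le p(1-p)/2$, this holds because $\omega\le2/(p(1-p))$ between $p$ and $u$. Otherwise it follows from $|\theta|\le1$. Multiply the claim by $2\omega(u)$ and integrate between $p$ and $q$.

(d) By Cauchy–Schwarz,
$$\alpha'(z)^2\le\alpha(z)\sum_{r\ge2}rz^{r-2}\le \frac{2\alpha(z)}{(1-z)^2}.$$
Hence $\sqrt\alpha$ changes by at most $|\log(s/t)|/\sqrt2$ between $1-s$ and $1-t$. Moreover, $\sqrt{st}\log^2(s/t)\le4(\sqrt s-\sqrt t)^2$.

Next put $G=\sum_{r=N+1}^{2N}(1-z)^{r-2}\le1/z$. Then $\beta'=zG$ and $\beta\ge z^2G/2$, so $\beta'^2\le2\beta/z$. Hence $\sqrt\beta$ changes by at most $\sqrt2\,|\sqrt{1-s}-\sqrt{1-t}|$.

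The squared change of $\sqrt{\alpha+\beta}$ is at most the sum of the squared changes of $\sqrt\alpha$ and $\sqrt\beta$. This gives (d). ∎

Fix a point $x$ and an ordering $\pi$ of $[n]$. Let $T_i=\{\pi(1),\dots,\pi(i)\}$ and $U_i=[n]\setminus T_i$. Let $p_j(T)$ be the probability that the answer to the query $(T,x_T)$ has $j$th bit $1$. For $0\le i<n$ define
$$\ell_j(i)=\ell(p_j(T_i),x_j),\qquad F(i)=\operatorname{avg}_{U_i}\ell_j(i),\qquad S_N(x,\pi)=\sum_{i=0}^{n-1}\ell_{\pi(i+1)}(i).$$

**Lemma 5 (truncation).** Fix any distribution of $\pi$ that does not depend on $x$, and let
$$\tilde\mu(x)=\exp\Big(-\sum_N\mathbb E_\pi S_N(x,\pi)\Big).$$
Then $\tilde\mu\ge\mu$ pointwise, and $\sum_x\tilde\mu(x)\le e^{3n/M}$.

*Proof.* The first claim follows from the chain rule, since we only omit nonnegative terms of the logarithmic loss.

Suppose the true bit receives probability $s>0$. The omitted terms, those with $r>M$, total at most
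$$\frac1M+\int_M^\infty\frac{e^{-su}}{u}\,du\le\frac1M+\int_M^\infty\frac{du}{u(1+su)}=\frac1M+\log\Big(1+\frac1{sM}\Big).$$
So $\exp(-\sum_N\varphi_N(1-s))\le e^{1/M}(s+1/M)$, and by continuity this also holds at $s=0$.

For fixed $\pi$, summing over one bit at a time gives
$$\sum_x e^{-\sum_NS_N(x,\pi)}\le\big(e^{1/M}(1+2/M)\big)^n\le e^{3n/M}.$$
Jensen's inequality finishes the proof. ∎

**Estimating one level.** Ask the query $(T_i,x_{T_i})$ exactly $2N$ times. Let $d_{j,r}$ be the number of answers that disagree with $x_j$ in a uniform $r$-subset of the answers. With probabilities taken only over that subset, set
$$\hat\ell_j(i)=\sum_{r=N+1}^{2N}\Big(\frac{\Pr[d_{j,r}=r]}{r}+\frac{\Pr[d_{j,r}\ge2]}{r(r-1)}\Big),\qquad \hat F(i)=\operatorname{avg}_{U_i}\hat\ell_j(i).$$
Then $\hat\ell_j(i)$ lies in $[0,1]$, is symmetric in the answers, and has mean $\ell_j(i)$.

Suppose $a$ of the answers agree with $x_j$. An $r$-subset misses all of them with probability at most $2^{-a}$, so
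$$\hat\ell_j(i)\le2^{-a}+1/N.\tag{2}$$

## 3. The loss along a random order

Fix a level $N$. Let $X\sim\mu$, and let $\pi$ be an independent uniform ordering. Let $\mathcal F_i$ be generated by $\pi(1),\dots,\pi(i)$ and $X_{T_i}$. Put $h_i=\mathbb EF(i)$.

Suppose $A\subseteq A'$ and $j\notin A'$ occupy prescribed positions of $\pi$, with $|A|=a$ and $|A'|=c$. Symmetry, (1) and Lemma 4 give
$$\begin{aligned}\mathbb E\,D(p_j(A'),p_j(A))&=h_a-h_c,\\ \mathbb E\big(\ell(p_j(A),X_j)-\ell(p_j(A'),X_j)\big)^2&\le9(h_a-h_c).\end{aligned}\tag{3}$$
In particular, $1/N\ge h_0\ge\dots\ge h_{n-1}\ge0$.

Let $\theta^a$ be the vector with entries $\theta(p_j(T_a))$. Define
$$\langle v\rangle_i=\operatorname{avg}_{U_i}v_j\,(X_j-p_j(T_i)),\qquad \rho_i=\max_{a\le i}|\langle\theta^a\rangle_i|,\qquad g(i)=\min_{a\le i}F(a).$$

**Lemma 6.**

- (a) $\sum_i\mathbb E(\hat F(i)-F(i))^2\lesssim\Lambda/N$.
- (b) $F(i)\le1/N+\rho_i$, and $\sum_i\mathbb E\rho_i^2\lesssim\Lambda^3/N$.
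- (c) $\sum_i\mathbb E(F(i)-g(i))^2\lesssim\Lambda^3/N$.

*Proof of (a).* Condition on $\mathcal F_i$ and write $p_j=p_j(T_i)$. The point $Y^0=X$ and the answers $Y^1,\dots,Y^{2N}$ are then i.i.d.

Let $G_j=\hat\ell_j(i)-\ell_j(i)$. It satisfies $\mathbb EG_j^2\le H(p_j)$, and it vanishes if $p_j\in\{0,1\}$. Otherwise, expand $G_j$ in the $p_j$-biased Fourier basis of the bits $Y_j^0,\dots,Y_j^{2N}$.

All coefficients of degree at most one vanish:

- The constant coefficient and that of $Y_j^0$ vanish because $\mathbb E[G_j\mid X_j]=0$.
- If the answer bits had bias $q$, the mean of $\hat\ell_j$ would be $H(p_j)+D(p_j,q)$. Its derivative at $q=p_j$ is zero, so the remaining $2N$ linear coefficients sum to zero. By symmetry they are equal, so each is zero.

Let $c_{jk}$ be the conditional correlation of $X_j$ and $X_k$, taken to be zero if either is constant. The basis function of coordinate $j$ indexed by $A$ and that of coordinate $k$ indexed by $A'$ have inner product $\mathbf 1[A=A']\,c_{jk}^{|A|}$. Therefore
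$$|\mathbb EG_jG_k|\le c_{jk}^2\,\frac{H(p_j)+H(p_k)}{2}.$$

The diagonal terms contribute at most $\sum_i 1/(N(n-i))\lesssim\Lambda/N$. For the other terms, note that $c_{jk}^2p_j(1-p_j)$ is the conditional variance of $p_j(T_i\cup\{k\})$. Lemma 4(a) also gives
$$\frac{H(p)}{p(1-p)}\le\frac6N\Big(\frac1{p+1/N}+\frac1{1-p+1/N}\Big).$$
Represent a uniform pair $j\ne k$ in $U_i$ as $j=\pi(n)$ and $k=\pi(i+1)$, and put $P_i=p_{\pi(n)}(T_i)$. It remains to show that
$$\sum_{i\le n-2}\mathbb E\,\frac{(u_{i+1}-u_i)^2}{u_i}\lesssim\Lambda$$
for $u_i=P_i+1/N$ and for $u_i=1-P_i+1/N$.

Given $\pi$, both sequences are martingales with values in $[1/N,2]$. On that interval,
$$\frac{(v-u)^2}{4u}\le\frac{v-u}{u}-\log\frac vu .$$
Taking expectations and telescoping bounds the sum by $4\log(2N)$.

*Proof of (b).* The first claim follows from $\ell(p,x)=H(p)+\theta(p)(x-p)$.

For the second, we first show that if $c\le i$ and $v$ is $\mathcal F_c$-measurable, then
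$$\mathbb E\langle v\rangle_i^2\le4\Big(\frac1{i-c+1}+\frac1{n-i}\Big)\,\mathbb E\operatorname{avg}_{U_c}v_j^2\,p_j(T_c)(1-p_j(T_c)).\tag{4}$$

Put $y_j=v_j(X_j-p_j(T_c))$. Then
$$\langle v\rangle_i=\operatorname{avg}_{U_i}y-\mathbb E[\operatorname{avg}_{U_i}y\mid\mathcal F_i].$$
Replacing the conditional expectation by any other $\mathcal F_i$-measurable predictor can only increase the mean square. If $c=i$, use the predictor $0$. If $c<i$, use $\operatorname{avg}_{T_i\setminus T_c}y$. Given $X$ and $\mathcal F_c$, both $U_i$ and $T_i\setminus T_c$ are uniform subsets of $U_c$. The sampling bound now gives (4).

Apply (4) with $c=0$ and $v=\theta^0$. The quantity $\theta(p)^2p(1-p)$ is the variance of $\ell(p,x)$, so it is at most $H(p)$. Hence $\sum_i\mathbb E\langle\theta^0\rangle_i^2\lesssim\Lambda/N$. Since
$$\rho_i\le|\langle\theta^0\rangle_i|+2\max_{a\le i}|\langle\theta^i-\theta^a\rangle_i|,$$
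it remains to bound the maximum, which we do by chaining.

Call $[d,d']\subseteq[0,i]$ *basic* if it is $[0,1]$ or has the form $[s2^t,(s+1)2^t]$ with integers $s\ge1$ and $t\ge0$. Basic intervals have three properties:

- Every integer interval $[0,d]\subseteq[0,i]$ splits into $O(\Lambda)$ of them.
- Every unit interval lies in $O(\Lambda)$ of them.
- Each satisfies $d'\le2(d+1)$.

Write $\delta_t=h_t-h_{t+1}$. For a basic interval, (4) with $c=i-d$, Lemma 4(c) and (3) give
$$\mathbb E\langle\theta^{i-d}-\theta^{i-d'}\rangle_i^2\lesssim\sum_{e=d+1}^{d'}\delta_{i-e}\Big(\frac1e+\frac1{n-i}\Big).$$
By Cauchy–Schwarz and a sum over all basic intervals,
$$\mathbb E\max_{a\le i}\langle\theta^i-\theta^a\rangle_i^2\lesssim\Lambda^2\sum_{e=1}^i\delta_{i-e}\Big(\frac1e+\frac1{n-i}\Big).$$
Sum over $i$ and use $\sum_t\delta_t\le1/N$.

*Proof of (c).* By (1), for every $a\le i$,
$$F(i)\le\operatorname{avg}_{U_i}\ell_j(a)+2\rho_i .$$
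Given $X$ and $T_a$, the set $U_i$ is a uniform subset of $U_a$. Put $\kappa_i=\Lambda/(n-i)$. By Bernstein's inequality for sampling without replacement, with probability at least $1-M^{-2}$, all pairs $a\le i$ satisfy
$$\operatorname{avg}_{U_i}\ell_j(a)\le F(a)+O\big(\sqrt{F(a)\kappa_i}+\kappa_i\big).$$

Work on this event and choose $a$ with $F(a)=g(i)$. If $\kappa_i\le F(i)$, we obtain $F(i)-g(i)\lesssim\rho_i+\sqrt{F(i)\kappa_i}$. If $\kappa_i>F(i)$, the same bound holds because $F(i)\le\sqrt{F(i)\kappa_i}$.

Square, sum over $i$, and use (b) and $h_i\le1/N$. The exceptional event contributes at most $nM^{-2}\le1/N$. ∎

## 4. Counting: proof of Theorem 1

### 4.1 Summing a nearly monotone sequence

**Lemma 7.** Let $K\le n$ be powers of two and let $\tau>0$. Suppose we can draw independent unbiased estimates $\hat f(i)$ of numbers $f(i)$, for $0\le i<n$. Let $g$ be an unknown nonnegative nonincreasing sequence, and put $\sigma^2=\sum_i\mathbb E(\hat f(i)-g(i))^2$.

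There is an unbiased estimator of $\sum_if(i)$, depending only on $K$ and $\tau$, with
$$\text{variance}\lesssim\frac nK(n\tau^2+\sigma^2),\qquad \mathbb E[\text{number of draws}]\lesssim K+\log n+\frac{g(0)}\tau+\frac{K\sigma^2}{n\tau^2}.$$

*Proof.* Put $s=n/K$. Split the indices into consecutive cells $I_1,\dots,I_J$ of lengths $1,1,2,4,\dots,s/2,s,\dots,s$, where $J=K+\log_2s$. Adjacent lengths differ by a factor of at most two. Let $\tau_t=\tau\sqrt{s/|I_t|}$. The estimator has two stages.

1. In each cell choose a uniform index $\xi_t$ and draw $y_t=\hat f(\xi_t)$. Set $y_{J+1}=0$.
2. Set $k_1=1$. For $t\ge2$, let $k_t$ be the least power of two that is at least $1+|y_{t-1}-y_{t+1}|/\tau_t$, capped at $|I_t|$. Split $I_t$ into $k_t$ equal intervals. In each interval $Q$, draw a fresh estimate at a uniform index and multiply it by $|Q|$. Output the sum.

The output is unbiased conditionally on stage 1.

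Let $\eta_t=|y_t-g(\xi_t)|$ and $\eta_{J+1}=0$. Let $\sigma_t^2$ be the contribution of $I_t$ to $\sigma^2$, so that $\mathbb E\eta_t^2=\sigma_t^2/|I_t|$. By monotonicity, for $t\ge2$ the oscillation of $g$ on $I_t$ is at most
$$|y_{t-1}-y_{t+1}|+\eta_{t-1}+\eta_{t+1}.$$

Given stage 1, the variance is at most $2s\sigma^2+2\sum_Q|Q|^2\operatorname{osc}_Q(g)^2$. A cell split into singletons contributes nothing to the last sum. Any other cell contributes at most
$$(|I_t|/k_t)^2\operatorname{osc}_{I_t}(g)^2\le|I_t|^2(\tau_t+\eta_{t-1}+\eta_{t+1})^2 .$$
Taking expectations and summing gives $O(sn\tau^2+s\sigma^2)$.

The number of draws is
$$O\Big(J+g(0)/\tau+\sum_{t\ge2}(\eta_{t-1}+\eta_{t+1})/\tau_t\Big).$$
The last sum has expectation $O(\sum_t\sigma_t/(\tau\sqrt s))=O(J+\sigma^2/(s\tau^2))$. ∎

### 4.2 Blocks

Pad with constant coordinates so that $n=R^5$ with $R$ a power of two. Put $m=n/R$. Draw a uniform ordered partition $\mathcal B$ of $[n]$ into $R$ blocks of size $m$, independently of $X$.

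A *path* is a uniform ordering $\pi$ that lists these blocks in order. After averaging over $\mathcal B$, a path is a uniform ordering independent of $X$, so Section 3 applies to it. Fix a level $N$ and write $S=S_N(X,\pi)$.

**Lemma 8.** $\mathbb E\operatorname{Var}(S\mid X,\mathcal B)\lesssim\Lambda m/N$.

*Proof.* Generate $\pi$ by sorting independent uniform keys within each block. Let $S^{(k)}$ be the value of $S$ after moving coordinate $k$ to the end of its block. This value does not depend on the key of $k$. By the Efron–Stein inequality, it suffices to bound $\sum_k\mathbb E(S^{(k)}-S)^2$.

Index this sum by position. Let $k=\pi(a+1)$, and let its block end at position $e+1$. The change in the loss of $k$ itself has second moment at most $9(h_a-h_e)$, by (3).

For $a<i\le e$ put
$$u_i=p_{\pi(i+1)}(T_i),\qquad u_i'=p_{\pi(i+1)}(T_i\setminus\{k\}),\qquad D_i=D(u_i,u_i').$$
By (3), $\sum_i\mathbb ED_i=h_a-h_e$. By (1), the remaining part of $S^{(k)}-S$ equals
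$$\sum_iD_i+\sum_i(\theta(u_i')-\theta(u_i))(X_{\pi(i+1)}-u_i).$$
Given $\pi$, the second sum has martingale increments. By Lemma 4(c), its second moment is at most $8(h_a-h_e)$.

For the first sum, let $\gamma_i$ be the conditional probability of the realized value of $X_k$ given $X_{T_i\setminus\{k\}}$. Conditioning additionally on $X_k$ multiplies any probability by at most $1/\gamma_i$. Since $D\le\mathrm{KL}$, the chain rule for KL gives
$$\mathbb E\Big[\sum_{i'\ge i}D_{i'}\,\Big|\,\pi,X_{T_i}\Big]\le\log(1/\gamma_i).$$
Also $\Pr[\gamma_i<M^{-4}]\le M^{-4}$ and $D_i\le1$. Therefore
$$\mathbb E\Big(\sum_iD_i\Big)^2\le2\sum_i\mathbb E\Big[D_i\sum_{i'\ge i}D_{i'}\Big]\le8\Lambda(h_a-h_e)+2n^2M^{-4}.$$

Finally, $\sum_a(h_a-h_e)\le mh_0\le m/N$, by telescoping over the blocks. The error terms total at most $2n^3M^{-4}\le1/N$. ∎

For an index $i$, let $t=m\lfloor i/m\rfloor$ be the start of its block $B=T_{t+m}\setminus T_t$, and let $B_i=B\setminus T_i$. Define
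$$f(i)=\operatorname{avg}_{B_i}\big(\ell_j(i)-\ell_j(t)\big)+\operatorname{avg}_B\ell_j(t).$$
Replacing $\ell$ by $\hat\ell$ gives an unbiased estimate $\hat f(i)$ that costs $4N$ queries.

**Lemma 9.** With $g$ as in Section 3:

- (a) $S-\sum_if(i)$ has mean zero given $(X,\mathcal B)$, and its second moment is at most $9m/N$.
- (b) $\sum_i\mathbb E(\hat f(i)-g(i))^2\lesssim\Lambda^3R/N$.

*Proof.* (a) Put $y_j(i)=\ell_j(i)-\ell_j(t)$. The terms $\operatorname{avg}_B\ell_j(t)$ sum over a block to $\sum_{j\in B}\ell_j(t)$. Hence
$$S-\sum_if(i)=\sum_i\big(y_{\pi(i+1)}(i)-\operatorname{avg}_{B_i}y_j(i)\big).$$
Given $X$, $\mathcal B$ and the first $i$ entries of $\pi$, the next entry is uniform in $B_i$. So these terms are martingale increments. By (3), their second moments total at most $9\sum_i(h_t-h_i)\le9m/N$.

(b) Here we do not condition on $\mathcal B$. Given $X$, $T_i$ and the answers at $T_i$, the set $B_i$ is a uniform subset of $U_i$. Likewise, given $X$, $T_t$ and the answers at $T_t$, both $B_i$ and $B$ are uniform subsets of $U_t$.

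Apply the sampling bound to the three averages in $\hat f(i)$, using $\hat\ell^2\le\hat\ell$. The two resulting averages over $U_t$ cancel, and we get
$$\mathbb E(\hat f(i)-\hat F(i))^2\lesssim\frac1{N|B_i|}.$$
These terms sum to $O(R\Lambda/N)$. Now apply Lemma 6(a) and (c). ∎

### 4.3 The algorithm

Draw $\mathcal B$ once. For each level $N$ set
$$\tau_N=\frac1{R^2\sqrt N},\qquad K_N=\begin{cases}R^2&N\le R^4,\\ 1&N>R^4,\end{cases}\qquad P_N=\Big\lceil\frac{C\Lambda^4nR}{NK_N\varepsilon^2}\Big\rceil,$$
where $C$ is a large constant. Draw $P_N$ independent paths. On each path, apply Lemma 7 to $f$ with parameters $K_N$ and $\tau_N$, and average the results. Output the sum $\hat L$ of these averages over all levels.

**Variance.** By Lemmas 7 and 9(a), each path's estimate has mean $\mathbb E[S_N\mid X,\mathcal B]$ given $(X,\mathcal B)$. Note that $n\tau_N^2=R/N$. By Lemmas 7, 8 and 9, the expected conditional variance of one path's estimate is
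$$O\Big(\frac{\Lambda^3nR}{NK_N}+\frac{\Lambda m}N\Big)=O\Big(\frac{\Lambda^3nR}{NK_N}\Big),$$
because $m=nR/R^2\le nR/K_N$. All these estimates are independent given $(X,\mathcal B)$, and there are $O(\Lambda)$ levels. For large $C$, therefore,
$$\mathbb E\operatorname{Var}(\hat L\mid X,\mathcal B)\le\varepsilon^2/2.$$

**Bias.** The conditional mean of $\hat L$ is $-\log\tilde\mu(X)$, where $\tilde\mu$ is defined as in Lemma 5 using the paths of $\mathcal B$. Since $\log^2y\le2(y-1)$ for $y\ge1$,
$$\mathbb E\log^2\frac{\tilde\mu(X)}{\mu(X)}\le2(e^{3n/M}-1)\le\varepsilon^2/2 .$$

**Cost.** We have $\mathbb Eg(0)/\tau_N\le R^2/\sqrt N\le K_N$. By Lemmas 7 and 9(b), one path costs $O(\Lambda^3NK_N)$ queries in expectation. Since $NK_N\le\max(nR,M)$, the total is
$$\sum_NP_N\cdot O(\Lambda^3NK_N)=O(\Lambda^8nR/\varepsilon^2)=O(\Lambda^8n^{6/5}/\varepsilon^2).$$

**Estimating $W$.** We have $W=w(X)/\mu(X)$. Run the algorithm with accuracy $\varepsilon/10$ and output $w(X)e^{\hat L}$. By Chebyshev's inequality this fails with probability at most $1/25$. Aborting at ten times the expected cost bound makes the query bound worst-case and keeps the success probability above $2/3$. ∎

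## 5. Distance estimation: proof of Theorem 2

Let $\lambda=\min(\mu,\nu)$ and $o(x)=\min(1,\nu(x)/\mu(x))$. Then
$$1-d_{TV}(\mu,\nu)=\mathbb E_{X\sim\mu}\,o(X).$$
Write $\mathbb E_\lambda$ for summation over $x$ with weights $\lambda(x)$, together with expectation over all other randomness. Since $\lambda\le\mu$ and $\lambda\le\nu$, the bounds of Lemma 6 hold under $\mathbb E_\lambda$ for both distributions. Superscripts indicate the distribution. In this section $\pi$ is uniform.

**Lemma 10.** At each level $N$, $\sum_i\mathbb E_\lambda(\hat F^\nu(i)-\hat F^\mu(i))^2\lesssim\Lambda^3/N$.

*Proof.* By Lemma 6(a), it suffices to prove the bound without hats. Put
$$G_i=\operatorname{avg}_{U_i}\Big(\sqrt{\ell_j^\mu(i)}-\sqrt{\ell_j^\nu(i)}\Big)^2,\qquad A(T)=\sum_{y\in\{0,1\}^T}\sqrt{\mu(X_T=y)\,\nu(X_T=y)} .$$
The $\lambda$-mass of any event is at most the geometric mean of its $\mu$-mass and its $\nu$-mass. Apply this to the events that fix $x_{T_i}$ and $x_{\pi(i+1)}$, and use Lemma 4(d). This gives
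$$\mathbb E_\lambda G_i\le8\,\mathbb E_\pi[A(T_i)-A(T_{i+1})].$$
Hence $\sum_i\mathbb E_\lambda G_i\le8$.

Write $u=F^\mu(i)$, $v=F^\nu(i)$ and $\rho=\rho_i^\mu+\rho_i^\nu$. Lemma 6(b) gives $u+v\le2/N+\rho$. If $\rho\le2/N$, Cauchy–Schwarz gives $(u-v)^2\le2G_i(u+v)\le8G_i/N$. Otherwise $(u-v)^2\le4\rho^2$. Sum over $i$ and use Lemma 6(b) again. ∎

Lemma 10 controls the variance only where the distributions overlap, and a point drawn from $\mu$ may be very atypical for $\nu$. We therefore build a lower confidence bound that is valid at every point.

**Lemma 11.** Using $O(n\Lambda^8/\varepsilon^2)$ queries, one can compute $\hat o(X)\in[0,1]$ with
$$\mathbb E_{X\sim\mu}(\hat o(X)-o(X))^2\lesssim\varepsilon^2.$$

*Proof.* Let $\tilde o=\min(1,\tilde\nu/\tilde\mu)$, with $\tilde\mu$ and $\tilde\nu$ from Lemma 5. Pointwise,
$$\lambda-(\tilde\mu-\mu)\le\mu\tilde o\le\lambda+(\tilde\nu-\nu).$$
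Therefore
$$\mathbb E_\mu|\tilde o-o|=\sum_x|\mu(x)\tilde o(x)-\lambda(x)|\lesssim\varepsilon^2.\tag{5}$$
So it suffices to approximate $\tilde o$.

**Step 1: one trial.** We use randomized truncation of the levels, as in [RG]. Given $x$, choose $\pi$, $i\in\{0,\dots,n-1\}$ and $V\in[0,1]$ uniformly and independently. Consider two streams of answers to the query $(T_i,x_{T_i})$, one from each oracle.

Let $a^\mu_j(N)$ and $a^\nu_j(N)$ count the agreements with $x_j$ among the first $N$ answers of each stream. Set
$$q_N=\min\Big(1,\ \frac1N+\operatorname{avg}_{U_i}\big(2^{-a_j^\mu(N)}+2^{-a_j^\nu(N)}\big)\Big).$$
Call level $N$ *active* if $V\le q_N$. We have $q_1=1$, and $q_N$ is nonincreasing in $N$. The $2N$ answers per stream used at level $N$ determine $q_{2N}$. So we can draw answers only as the active levels require them.

Divide the levels into two groups, *low* ($N\le n$) and *high* ($N>n$). A trial for a group $\mathcal L$ stops at the first inactive level, or after the largest level of $\mathcal L$. It returns
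$$Z_{\mathcal L}=n\sum_{N\in\mathcal L}\mathbf 1[V\le q_N]\,\frac{\hat F^\nu_N(i)-\hat F^\mu_N(i)}{q_N}.$$
A trial costs at most $2M$ queries. By (2), $|Z_{\mathcal L}|\le b:=n\log_2M$. Since $\mathbb E_\pi S_N=\sum_i\mathbb E_\pi F(i)$, every $x$ satisfies
$$\mathbb EZ_{\rm low}+\mathbb EZ_{\rm high}=\log(\tilde\mu(x)/\tilde\nu(x)).\tag{6}$$

**Step 2: cost times variance.** Let $Q_N(x)=\mathbb E[q_N\mid x]$. Let $s_i$ be the probability that the $\mu$-oracle gives to $x_{\pi(i+1)}$ on the query $(T_i,x_{T_i})$. Put $\Gamma^\mu=\sum_i(1-s_i/2)^N$, and define $\Gamma^\nu$ likewise. Then
$$nQ_N(x)\le n/N+\mathbb E_\pi\Gamma^\mu+\mathbb E_\pi\Gamma^\nu .$$

Fix $\pi$ and let $X\sim\mu$. Each term of $\Gamma^\mu$ lies in $[0,1]$. Given the earlier bits, its mean is at most $2\max_s se^{-sN/2}\le2/N$. The same holds for $\nu$, so $\mathbb E_\lambda Q_N\le5/N$.

Using $e^y\le1+2y$ on $[0,1]$, we also get $\mathbb E_\mu e^{\Gamma^\mu}\le e^{4n/N}$. By the inequalities of Jensen and Markov, $\mathbb E_\pi\Gamma^\mu\le4n/N+2\Lambda$ outside a set of $\mu$-mass at most $M^{-2}$. Again the same holds for $\nu$.

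Call $x$ *good* if $Q_N(x)\le9/N+4\Lambda/n$ at every level. The other points have $\lambda$-mass $O(1/M)$.

For either group, let $c(x)$ be the expected cost of a trial and let $v(x)=\mathbb E[Z^2\mid x]$. We have $c\le4\sum_NNQ_N$, summed over the levels the trial can reach. Thus $\mathbb E_\lambda c\lesssim\Lambda$. In addition:

- For the low group, $c(x)\lesssim\Lambda$ at good points. Cauchy–Schwarz, $q_N\ge1/N$ and Lemma 10 give $\mathbb E_\lambda v\lesssim n\Lambda^5$.
- For the high group, $Z=0$ unless the first level above $n$ is active. So $v(x)\lesssim b^2\Lambda/n\lesssim n\Lambda^3$ at good points.

For both groups, therefore,
$$\mathbb E_\lambda[\mathbf 1_{\rm good}\,cv]\lesssim n\Lambda^6.\tag{7}$$

**Step 3: the confidence bound.** Put $B=\lceil\Lambda^8\rceil M$ and $L=\log(3BM)\lesssim\Lambda$. For each group, run independent trials until their total cost reaches $B$. Let $t\le B$ be the number of trials. Let $\bar Z$ be their mean and $\overline{Z^2}$ their mean square, and put
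$$r=\sqrt{2L\,\overline{Z^2}/t}+6bL/t .$$

The empirical Bernstein inequality [AMS, Theorem 1] states the following. For a fixed number $t$ of i.i.d. variables in an interval of length $2b$, with empirical variance $\hat v$, the empirical mean is within $\sqrt{2L\hat v/t}+6bL/t$ of the true mean except with probability $3e^{-L}$. A union bound over $t\le B$ shows that, for every $x$, we have $|\bar Z-\mathbb EZ|\le r$ except with probability $1/M$.

Output
$$\hat o=\min\Big(1,\ \exp\Big(-\sum_{\mathcal L}(\bar Z_{\mathcal L}+r_{\mathcal L})\Big)\Big).$$
When both confidence bounds hold, (6) gives $\tilde o\,e^{-2\sum r_{\mathcal L}}\le\hat o\le\tilde o$. In that case
$$(\hat o-\tilde o)^2\lesssim\tilde o\sum_{\mathcal L}\min(1,r_{\mathcal L}^2).$$
By (5), it remains to show $\mathbb E_\lambda\min(1,r^2)\lesssim\varepsilon^2$ for each group.

Trial costs are at most $2M$. A Chernoff bound therefore gives $t>B/(2c(x))$, except with probability $e^{-B/(12M)}\le1/M$. Extend the trials to a sequence $Z_1,\dots,Z_B$. Then $\overline{Z^2}\le\sum_{s\le B}Z_s^2/s$, and this sum has mean $O(\Lambda v(x))$. Consequently,
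$$\mathbb E[\min(1,r^2)\mid x]\lesssim\frac1M+\frac{\Lambda^2c(x)v(x)}B+\frac{bL\,c(x)}B .$$
Sum over good points using (7) and $\mathbb E_\lambda c\lesssim\Lambda$. Add $O(1/M)$ for the other points. The result is $O(n/M)=O(\varepsilon^2)$. The procedure uses $O(B)$ queries. ∎

*Proof of Theorem 2.* We use multilevel Monte Carlo [G]. Let $C$ be a large constant and $J=\lceil\log_2(C/\varepsilon)\rceil$. For $1\le s\le J$, let $\hat o_s$ be the procedure of Lemma 11 with accuracy $2^{-s}$. Put $\hat o_0=0$.

Evaluated at a common point $X\sim\mu$, the difference $\hat o_s(X)-\hat o_{s-1}(X)$ has second moment $O(4^{-s})$. Average $\lceil CJ4^{-s}/\varepsilon^2\rceil$ independent copies of this difference, and add the averages over $s$.

As an estimate of $1-d_{TV}(\mu,\nu)$, the result has bias $O(\varepsilon/C)$ and variance $O(\varepsilon^2/C)$. Chebyshev's inequality gives the required accuracy. The total cost is $O(J^2n\varepsilon^{-2}\log^8(n/\varepsilon))$. ∎

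## 6. Lower bounds: proof of Theorem 3

**(a)** Let $b=\lceil2\log_2(100n/\varepsilon)\rceil$, $k=\lfloor n/(b+1)\rfloor$ and $\delta=20\varepsilon/k$. For an unknown $\gamma\in\{1/2,\,1/2+\delta\}$, form sets $A_1,\dots,A_k\subseteq\{0,1\}^b$ by including each point independently with probability $\gamma$. Let $w$ be the indicator of
$$\prod_{t=1}^k\big\{(z,u)\in\{0,1\}^b\times\{0,1\}:\ u=0\text{ or }z\in A_t\big\},$$
with any leftover coordinates fixed to zero.

We have $\mathbb E\sum_t\big|2^{-b}|A_t|-\gamma\big|\le k2^{-b/2}\le\varepsilon/100$. So with probability at least $0.99$, $\log W$ is within $\varepsilon$ of $kb\log2+k\log(1+\gamma)$. The two possible values differ by at least $10\varepsilon$. An estimator of $W$ therefore identifies $\gamma$ with probability at least $0.65$.

A subcube query can be simulated separately in each factor:

- If $u$ is fixed to $0$, no membership bit of $A_t$ is needed.
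- If $u$ is free, use rejection sampling, which accepts with probability at least $1/2$.
- If $u$ is fixed to $1$, scan the allowed values of $z$ in random order until one lies in $A_t$. If none does, the subcube is empty.

Given the past, each query or weight evaluation thus reveals at most $2k$ new $\mathrm{Ber}(\gamma)$ bits in expectation. Each bit contributes $O(\delta^2)$ to the KL divergence between the two cases. By the chain rule, $\Omega(1/(k\delta^2))=\Omega(k/\varepsilon^2)$ calls are needed.

**(b)** We use a consequence of [JHW, Theorem 3]. For large $k$ and $k\le s\le k^4$, any estimator of the distance from an unknown $P$ on $[k]$ to the uniform distribution $U$, using $s$ samples, has worst-case mean square error $\Omega(k/(s\log s))$.

Suppose $Q\le n/\varepsilon^2$ subcube queries suffice for distance estimation. Take $k=\lfloor n/2\rfloor$. We estimate $d_{TV}(P,U)$ in three steps.

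*Flattening.* With $O(k\log k)$ samples, and except with probability $k^{-2}$, we obtain estimates satisfying $|\hat P_j-P_j|\le\max(P_j,1/k)/2$ for all $j$.

From now on, whenever we sample a value $j$ with $\hat P_j>4/k$, we keep it with probability $4/(k\hat P_j)$. Otherwise we replace it by a uniform element of $\{k+1,\dots,2k\}$. The resulting distribution $P'$ has all probabilities at most $8/k$. Every thinned element has probability at least $1/k$ both before and after thinning. Hence $d_{TV}(P',U)=d_{TV}(P,U)$.

*Embedding.* For $t\in[0,1]$, let $\mu_t$ be the law of the indicator vector of the values seen in $\mathrm{Poi}(t)$ draws from $P'$. Define $\nu_t$ in the same way from $U$. In both, additionally set each bit to $1$ independently with probability $n^{-2}$, so that every subcube has positive mass.

These are product distributions. A subcube query is therefore simulated by drawing one vector and overwriting the fixed coordinates. This uses at most one sample of $P$ in expectation.

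A repeated value or an added bit occurs with probability $O(1/n)$. Let $d=\lceil\log_2n\rceil$, and let $\Delta_r$ be the total variation distance between $r$ draws from $P'$ and $r$ draws from $U$. Then
$$e^t\,d_{TV}(\mu_t,\nu_t)=\psi(t)+O(1/n),\qquad\psi(t)=\sum_{r\le d}\frac{\Delta_rt^r}{r!}.$$
In particular, $\psi'(0)=d_{TV}(P,U)$.

*Extrapolation.* Use the assumed algorithm, with median amplification, to estimate $\psi$ within $O(\varepsilon)$ on a grid of spacing $1/(2d^2)$ in $[0,1]$. Fit any polynomial of degree at most $d$ that is within $O(\varepsilon)$ of these estimates.

Markov's polynomial inequality gives $\|p'\|_\infty\le2d^2\|p\|_\infty$ on $[0,1]$ for every polynomial $p$ of degree at most $d$. It implies that $\|p\|_\infty$ is at most twice the maximum of $|p|$ on the grid. So the derivative of our fit at $0$ is within $O(d^2\varepsilon)$ of $\psi'(0)$.

We have built an estimator with mean square error $O(d^4\varepsilon^2)$. After truncating an event of probability $O(k^{-2})$, it uses $O(k\log k+Q\log^{O(1)}n)$ samples. The cited bound gives
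$$k\log k+Q\log^{O(1)}n\ \gtrsim\ \frac{k}{\varepsilon^2\log^5n}.$$
This proves (b) when $\varepsilon\le\log^{-4}n$. For larger $\varepsilon\le\varepsilon_0$, the known $\Omega(n/\log n)$ bound [CDKS, KMP] already implies it. ∎
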